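\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spg}{\mathrm{Sp}}
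\newcommand{\hT}{\widehat{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title{Coherent Satake Equivalences beyond the Adjoint Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Satake equivalences in the Koszul perverse heart of the categorified Coulomb branch of $(G,N)$, for conformal representations $N$ other than the adjoint one. The Tannakian groups that appear are the dual gauge groups of Argyres--Seiberg duality, and they differ from the Langlands dual group. For conformal SQCD with gauge group $\SL_n$, $\Spg_{2n}$, $\SO_n$, $G_2$, $F_4$, $E_6$ or $E_7$, the minimal 't~Hooft line generates $\Rep(\SL_2)$. For $\SL_n$ and $\Spg_{2n}$ with antisymmetric matter it generates $\Rep(\Spg_{2\lfloor n/2\rfloor})$ and $\Rep(\Spg_{2n})$. In each case we identify all the simple objects. The main tool is a weight estimate for coherent local cohomology along Iwahori orbits.
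\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the duality problems}

Let $G$ be a connected semisimple group over $\C$, and put $\cO=\C[[t]]$, $\cK=\C((t))$, $\Gr=G_\cK/G_\cO$. The geometric Satake equivalence \cite{MV07} recovers the Langlands dual group $\check G$ from perverse sheaves on $G_\cO\backslash\Gr$. In the classical limit proposed in \cite{BFM05}, these give way to coherent sheaves on the cotangent stack. That stack is the case $N=\g$ of the stack $[G_\cO\backslash\cR_{G,N}]$ which \cite{BFN18} attaches to any representation $N$. Coherent sheaves on it model the line operators of a four-dimensional gauge theory \cite{Kap06,CW23}. For $N=\g$, the Satake equivalence says that the 't~Hooft lines of $G$ are the Wilson lines of $\check G$.

Argyres and Seiberg \cite{AS07} found on physical grounds that such a duality persists for other conformal theories, with a different dual group. For $G=\SL_3$ with six flavors, the dual gauge group is $\SL_2$. Many further cases were predicted in \cite{AW08,Gai12,CD10,CDT15}. The dual theory usually has no Lagrangian, so there is no second Coulomb branch category to compare with. Its gauge group $H$ still has an intrinsic meaning: \emph{a family of 't~Hooft lines of $(G,N)$ should form a monoidal category equivalent to $\Rep(H)$.} This is the statement we prove.

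\subsection{The Cautis--Williams category}

Cautis and Williams \cite{CW23} constructed a rigid monoidal abelian category $\KP=\KP_{G,N}$ of Koszul perverse sheaves on $\cR_{G,N}$. Up to grading shifts, its simple objects $\cL_{\nu,\mu}$ are indexed by a coweight $\nu$ and a weight $\mu$, modulo the Weyl group. The 't~Hooft lines are the objects $\cL_{\nu,0}$. For $N=\g$, \cite[Conj.~1.7]{CW23} predicts that they form $\Rep(\check G)$. Liang \cite{Lia26} proved this in type A, by comparing them with Hodge modules and then applying the usual Satake equivalence.

For other $N$ the stack is not the cotangent stack of $G_\cO\backslash\Gr$, and this comparison is unavailable. The closest results we know concern algebras of line operators. Gomis and Le Floch \cite{GL11} computed 't~Hooft operators of conformal SQCD for $\SL_n$ from Toda field theory. For $\SL_2$ with four flavors, the $K$-theoretic Coulomb branch is a skein algebra \cite{AS24,AKS25}. For $\Spg_{2n}$ with antisymmetric matter, Yoshida \cite{Yos25} relates the minimal 't~Hooft operator to Koornwinder's difference operator.

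\subsection{Main theorem}

We call $N$ \emph{conformal} if $N\cong N^*$ and the trace form of $N$ is the Killing form. For such $N$, a unique grading shift $\cM_\nu$ of $\cL_{\nu,0}$ is invariant under Grothendieck--Serre duality; see \eqref{eq:M}. Let $\KP_\lambda\subset\KP$ be the full subcategory generated by $\cM_\lambda$ under direct sums, convolutions and subquotients.

In the following table $V$ is the defining representation, and $\theta^\vee$ is the coroot of the highest root. In each row $H=\Spg_{2r}$ for some $r$, where $\Spg_2=\SL_2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l|l}
 & G & N & \gamma_1,\dots,\gamma_r & H\\ \hline
\text{(I)} & \SL_n & (V\oplus V^*)^{\oplus n} & \theta^\vee & \SL_2\\
 & \Spg_{2n} & V^{\oplus 2n+2} & \theta^\vee & \SL_2\\
 & \SO_n,\ n\ge3 & V^{\oplus n-2} & e_1 & \SL_2\\
 & G_2 & \mathbf 7^{\oplus 4} & \theta^\vee & \SL_2\\
 & F_4 & \mathbf{26}^{\oplus 3} & \theta^\vee & \SL_2\\
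 & E_6 & (\mathbf{27}\oplus\mathbf{27}^*)^{\oplus 2} & \theta^\vee & \SL_2\\
 & E_7 & \mathbf{56}^{\oplus 3} & \theta^\vee & \SL_2\\ \hline
\text{(II)} & \SL_n & \bigwedge^2V\oplus\bigwedge^2V^*\oplus(V\oplus V^*)^{\oplus2} & e_i-e_{n+1-i} & \Spg_{2\lfloor n/2\rfloor}\\ \hline
\text{(III)} & \Spg_{2n} & \bigwedge^2V\oplus V^{\oplus4} & e_i & \Spg_{2n}
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $(G,N)$ be as in the table, and put $\lambda=\gamma_1$. There is an equivalence of monoidal categories
\[\Rep(H)\xrightarrow{\ \sim\ }\KP_\lambda\]
which sends the irreducible representation of highest weight $(\pi_1\ge\dots\ge\pi_r\ge0)$ to $\cM_{\pi_1\gamma_1+\dots+\pi_r\gamma_r}$. On simple objects it matches the commutativity constraint with the renormalized $r$-matrix, up to sign.
\end{theorem}

In particular, convolutions of these simple objects are semisimple. The rows (I) are conformal SQCD for every simple type except $E_8$, whose smallest representation is the adjoint one. They include both examples of \cite{AS07}. The groups $H$ agree with entries 4, 7, 12, 15 and 16 of \cite[Table~2]{AW08}, and with \cite{CDT15} for $F_4$ and $E_6$. In row (III), \emph{all} the objects $\cM_\nu$ occur, and they convolve as representations of $\Spg_{2n}$, although $\check G=\SO_{2n+1}$.

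The rows (I) with $\lambda=\theta^\vee$ come from a general criterion. For orthogonal long roots $\beta,\beta'$ and a representation $M$, let $\sm(M)$ be the dimension of the subspace of $M$ on which $\beta^\vee$ and $\beta'^\vee$ both have weight $1$.

\begin{theorem}\label{thm:crit}
Let $G$ be almost simple and $\lambda=\theta^\vee$. Let $N$ be conformal, with $|\chi(\lambda)|\le1$ for all weights $\chi$ of $N$.
\begin{enumerate}
\item If $\sm(N)\le\sm(\g)$ for every pair of orthogonal long roots, then the renormalized $r$-matrices make $\KP_\lambda$ symmetric monoidal.
\item If all these inequalities are strict, then $\KP_\lambda\cong\Rep(\SL_2)$, and $\cM_{k\lambda}$ corresponds to $\Sym^k\C^2$.
\end{enumerate}
\end{theorem}

\subsection{The strategy of proof}

From \cite{Lia26} we take two ideas: to compute on $\Gr$ through a restriction functor $\Xi$, and to obtain the commutativity constraint from the $r$-matrices. There, the $r$-matrices are shown to have no poles using the known structure of the Satake category. Here that structure is what we are looking for, so we argue in the opposite order.
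\begin{enumerate}
\item We bound the weights of the local cohomology of $\Xi(\cM_\lambda^{*k})$ along Iwahori orbits by a sum over lattice walks. The bound for one step is governed by the function
\begin{equation}\label{eq:Q}
Q(\nu,y)=\sum_\chi|\chi(\nu)|\,|\chi(y)|-\sum_\alpha|\alpha(\nu)|\,|\alpha(y)|,
\end{equation}
where $\chi$ runs over the weights of $N$ and $\alpha$ over the roots. Walks of length four show that the $r$-matrix has no pole.
\item In case (I), the same estimate gives $\dim\End(\cM_\lambda^{*2})\le2$, which forces $H=\SL_2$.
\item In cases (II) and (III), walks deep in a Weyl chamber attach a positive character to each summand of $\cM_\lambda^{*k}$. Total positivity then shows that an exterior power of $\cM_\lambda$ vanishes, and Deligne's theorem produces the group.
\end{enumerate}
Our local cohomology functors are coherent analogues of the weight functors of \cite{MV07}. Weight arguments of this kind go back to \cite{Kem78,Tel00}, and the use of walks and of the quasi-minuscule resolution goes back to \cite{NP01}. Total positivity was applied to Schur functors of Hecke symmetries in \cite{Hai99,Dav00}.

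\subsection{Further direction}

We construct the dual gauge group, but not the matter sector of the dual theory. For $G=\SL_3$ in (I), that sector should have symmetry group $E_6$ \cite{AS07}. One may hope to see it in the Ext groups from the unit to the regular representation of $H$.

A few pairs outside the table give equality in Theorem~\ref{thm:crit}(1), for instance $(\mathrm{Spin}_7,\mathbf 7^{\oplus3}\oplus\mathbf 8^{\oplus2})$. We do not determine their groups. For this pair \cite{AW08} predicts $\Spg_4$.

\subsection{Structure of the paper}

Section~\ref{sec:KP} collects the facts we use about $\KP$. Section~\ref{sec:loc} contains the local cohomology computations. Section~\ref{sec:sub} constructs the commutativity constraint on $\KP_\lambda$. Section~\ref{sec:K} studies its $K$-group. Section~\ref{sec:Tan} identifies the Tannakian group.

\subsection{Notations and conventions}

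Throughout, $N$ is conformal. Fix $T\subset B\subset G$, with Weyl group $W$, coweight lattice $X_*$ and half sum of positive roots $\rho$. Weights $\chi$ of $N$ are counted with multiplicity. Note that $Q(y,y)=0$ for all $y$.

Sheaves are equivariant for $G_\cO$, for loop rotation and for dilation of $N$. We replace the rotation group by its double cover, which only adjoins a square root of the loop shift. As in \cite[\S3.3.1]{Lia26}, degrees on the odd components of $\Gr$ may be half-integers. Let $\hT$ be the product of $T$ with the rotation and dilation groups. We write its characters additively: $\delta$ is the weight of $t$, and $\eps$ is the dilation weight of $N$.

For $\nu\in X_*$ define multisets
\[\sT_\nu=\{\alpha+i\delta: 0\le i<\alpha(\nu)\},\qquad \sN_\nu=\{\chi+i\delta+\eps:0\le i<\chi(\nu)\},\]
of cardinalities $d_\nu$ and $n_\nu$. They are the weights of the tangent space of the orbit $\Gr_\nu$ at $t^\nu$ and of $N_\cO/(N_\cO\cap t^\nu N_\cO)$. Conformality gives $\sum_{\chi(\nu)>0}\chi(\nu)\chi=\sum_{\alpha(\nu)>0}\alpha(\nu)\alpha$. Hence $n_\nu\equiv d_\nu \pmod 2$, and
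\begin{equation}\label{eq:zeta}
\zeta_\nu:=\tfrac12\Big(\sum_{b\in\sN_\nu}b-\sum_{a\in\sT_\nu}a\Big)=\tfrac12n_\nu\,\eps+\tfrac14(d_\nu-n_\nu)\,\delta .
\end{equation}
For $y\in X_*\otimes\R$, $\nu\in X_*$ and a weight $\mu$ of $T$, put
\[\eta_y(\mu+i\delta+k\eps)=\mu(y)+i+\tfrac k2,\qquad \tau_\nu(\mu+i\delta+k\eps)=\mu+(i+\mu(\nu))\delta+k\eps .\]
Then $\eta_y\circ\tau_\nu=\eta_{y+\nu}$ and $\eta_y(\zeta_\nu)=d_\nu/4$.

\section{Categorified Coulomb branch}\label{sec:KP}

\subsection{Simple objects and the functor $\Xi$}

We write $*$ for convolution and $\one$ for the unit. For $\zeta\in\frac12\Z\delta+\Z\eps$, we write $F\otimes\zeta$ for the corresponding t-exact grading shift of $F\in\KP$.

Push $F$ forward along $\cR_{G,N}\to\Gr\times N_\cO$, restrict to $\Gr\times\{0\}$, and shift the part of dilation weight $k$ by $[k]$. By the definition of the t-structure \cite[Thm.~1.1]{CW23}, this gives an exact functor $\Xi$ from $\KP$ to the category of equivariant perverse coherent sheaves on $\Gr$ \cite{AB10}.

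\begin{proposition}\label{prop:KP}\
\begin{enumerate}
\item $\KP$ is a rigid monoidal abelian category of finite length. Its simple objects are the $\cL_{\nu,\mu}\otimes\zeta$, where $\nu$ is dominant and $\mu$ is the highest weight of an irreducible representation $V_\mu$ of the centralizer of $\nu$ in $G$. Moreover $\one=\cL_{0,0}$.
\item $\Xi(\cL_{\nu,\mu}\otimes\zeta)$ is the intermediate extension of $\cE[d_\nu/2]$, where $\cE$ is the equivariant bundle on $\Gr_\nu$ with fiber
\[V_\mu\otimes\textstyle\bigwedge^\bullet\big(N_\cO/(N_\cO\cap t^\nu N_\cO)\big)^*\otimes(\zeta+\tfrac12d_\nu\eps)\]
at $t^\nu$.
\item $\Xi(F*F')$ is an iterated extension of the objects $\Xi(F)*S$, where $S$ runs over the composition factors of $\Xi(F')$.
\item The right dual of $F$ is $\iota^*\D F$, where $\D$ is Grothendieck--Serre duality and $\iota$ is induced by inversion on $G_\cK$. The functor $\D$ preserves $\KP$ and commutes with $\Xi$. Also $\iota^*(\cL_{\nu,0}\otimes\zeta)\cong\cL_{-w_0\nu,0}\otimes\zeta$.
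\end{enumerate}
\end{proposition}

Part (1) is \cite[Thm.~1.2]{CW23}, and (2) is \cite[Prop.~5.2.1]{Lia26}. Part (3) is shown in \cite[\S5.3]{CW23} and in the proof of \cite[Prop.~5.1.1]{Lia26}. For (4), see \cite[\S6]{CW23}, the proof of \cite[Prop.~5.2.1]{Lia26}, and \cite[Lem.~4.1.1]{Lia26}, whose proof applies to any $N$.

We call $\nu$ the \emph{coweight} of $\cL_{\nu,\mu}\otimes\zeta$. Define
\begin{equation}\label{eq:M}
\cM_\nu=\cL_{\nu,0}\otimes(\zeta_\nu-\tfrac12d_\nu\eps),
\end{equation}
and put $\cM_{w\nu}=\cM_\nu$ for $w\in W$. For a simple object $S$ of coweight $\nu$, the fiber in (2) is that of $\cM_\nu$ tensored with a twist $f_S$ of $V_\mu$. The $\hT$-module $f_S$ determines $S$, and it is trivial exactly when $S=\cM_\nu$.

\subsection{Renormalized $r$-matrices}

Let $F,F'\in\KP$ be nonzero. By \cite[\S7]{CW23} and \cite[\S\S4--5]{CW19}, there are an integer $\Lambda=\Lambda(F,F')$ and a nonzero morphism
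\[\rr_{F,F'}:(F*F')\otimes\Lambda\delta\longrightarrow F'*F .\]
It is the specialization to $t_1=t_2=0$ of $(t_1-t_2)^\Lambda$ times the swap of two factors placed at points $t_1\neq t_2$. This accounts for the weight $\Lambda\delta$. The following properties hold, together with their analogues in the first variable.
\begin{enumerate}
\item[(R1)] $\Lambda(F,F')+\Lambda(F',F)\ge0$. If both terms vanish, then $\rr_{F',F}\rr_{F,F'}=\mathrm{id}$; see the proof of \cite[Cor.~6.1.1]{Lia26}. The map $\rr_{F,\one}$ is the unit isomorphism.
\item[(R2)] $\Lambda(F,F_1*F_2)\le\Lambda(F,F_1)+\Lambda(F,F_2)$. In case of equality the hexagon identity holds.
\item[(R3)] For $f:F_1\to F_2$, put $p=(f*\mathrm{id})\rr_{F,F_1}$ and $q=\rr_{F,F_2}(\mathrm{id}*f)$. Then $p=0$, $p=q$ or $q=0$, according as $\Lambda(F,F_1)$ is greater than, equal to or less than $\Lambda(F,F_2)$.
\end{enumerate}

\begin{lemma}\label{lem:sym}
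If $\Lambda(\cM_\lambda,\cM_\lambda)\le0$, then $\rr$ is a symmetric braiding on $\KP_\lambda$.
\end{lemma}

\begin{proof}
Convolution is exact and $\rr\neq0$. So by (R3), $\Lambda$ does not increase when either argument is replaced by a nonzero subobject or quotient. Also by (R3), $\Lambda(F,F_1\oplus F_2)\le\max_i\Lambda(F,F_i)$, since otherwise $\rr$ would vanish on both summands. With (R2), this gives $\Lambda\le0$ on all pairs of nonzero objects of $\KP_\lambda$. By (R1) we get $\Lambda=0$. Now (R1)--(R3) are the axioms of a symmetric braiding.
\end{proof}

\section{Local cohomology along Iwahori orbits}\label{sec:loc}

\subsection{The functors $C_{y,\nu}$}

Call $y\in X_*\otimes\R$ \emph{generic} if $\alpha(y)\notin\Z$ for all roots $\alpha$. Let $I_y\subset G_\cK$ be the Iwahori subgroup whose affine roots are those with $\eta_y>0$. The orbit $S_{y,\nu}=I_yt^\nu$ is the attracting set of $t^\nu$ for any cocharacter of $\hT$ with the same signs as $\eta_y$ on affine roots. For $F\in\KP$, define the graded $\hT$-module
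\[C_{y,\nu}(F)=H^\bullet_{S_{y,\nu}}(\Gr,\Xi F).\]
This is local cohomology with support in a locally closed subset. The letter $x$ will always denote a strictly dominant point close to $0$.

\begin{lemma}\label{lem:perv}\
\begin{enumerate}
\item $\dim\Hom(\one\otimes\zeta,F)$ is at most the multiplicity of $\zeta$ in $C^0_{x,0}(F)$.
\item If $\nu$ is dominant and $S$ is simple of coweight different from $\nu$, then $C_{x,\nu}(S)$ vanishes in degree $-d_\nu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For dominant $\nu$, the set $S_{x,\nu}$ is open in $\Gr_\nu$. The local cohomology sheaves of a perverse sheaf along $\Gr_\nu$ vanish in degrees $<-d_\nu/2$. For an intermediate extension from another orbit, they also vanish in degree $-d_\nu/2$ \cite{AB10}. With Proposition~\ref{prop:KP}(2), this proves (2). It also shows that $C^0_{x,0}$ is left exact. Applying this functor to the embedding $\Hom(\one\otimes\zeta,F)\otimes(\one\otimes\zeta)\to F$ gives (1).
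\end{proof}

For graded $\hT$-modules, write $M\preceq M'$ if $M'\cong M\oplus Z\oplus Z[1]$ for some $Z$. This relation is transitive and compatible with sums and tensor products. It holds between the cohomology of a finitely filtered complex and that of its associated graded. If $M\preceq M'$ and a character occurs in $M'$ in only one degree, then it has the same multiplicity in $M$.

\begin{lemma}\label{lem:conv}
If $\Xi F'$ is semisimple, then
\[C_{y,\kappa}(F*F')\preceq\bigoplus_{\nu\in X_*}C_{y,\nu}(F)\otimes\tau_\nu C_{y+\nu,\kappa-\nu}(F').\]
In general the same holds with $\Xi F'$ replaced by its semisimplification on the right.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:KP}(3), we may replace $\Xi(F*F')$ by $m_*(\Xi F\,\widetilde\boxtimes\,\Xi F')$, where $m:\Gr\,\widetilde\times\,\Gr\to\Gr$ is the convolution map. We then need local cohomology along $m^{-1}(S_{y,\kappa})$. Filter this set by the $I_y$-orbit of the first coordinate. The pieces are the attracting sets of the fixed points $(t^\nu,t^{\kappa-\nu})$.

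Let $G^-$ be the kernel of $G[t^{-1}]\to G$. The set $U=t^\nu G^-t^0$ is a $\hT$-stable open neighborhood of $t^\nu$, so it contains $S_{y,\nu}$. The section $t^\nu gt^0\mapsto t^\nu g$ identifies $U\,\widetilde\times\,\Gr$ with $U\times\Gr$, and the twisted product with the external product. An element $s\in\hT$ acts on the second factor through $t^{-\nu}st^\nu$, which twists characters by $\tau_\nu$. So the piece indexed by $\nu$ is $S_{y,\nu}\times S_{y+\nu,\kappa-\nu}$. The K\"unneth formula finishes the proof.
\end{proof}

\subsection{Computation at smooth points}

Let $p$ be an isolated fixed point of a smooth $\hT$-variety, with tangent space $T^+\oplus T^-$ split by the sign of $\eta_y$. The local cohomology of an equivariant bundle $\cE$ along the attracting cell of $p$ lies in degree $\dim T^-$. Filtering it by order of pole \cite{Kem78} identifies it, as a $\hT$-module, with
\begin{equation}\label{eq:Kempf}
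\cE_p\otimes\det T^-\otimes\Sym\big(T^-\oplus(T^+)^*\big).
\end{equation}

For a character $a$, put $|a|_y=a$ if $\eta_y(a)\ge0$, and $|a|_y=-a$ otherwise. Define
\[c(y,\nu)=\tfrac12\sum_{b\in\sN_\nu}|b|_y-\tfrac12\sum_{a\in\sT_\nu}|a|_y,\qquad w(y,\nu)=\eta_y(c(y,\nu)).\]
The function $w(y,\nu)$ is continuous in $y$.

\begin{lemma}\label{lem:smooth}
Let $y$ be generic and $\nu\in X_*$.
\begin{enumerate}
\item $C_{y,\nu}(\cM_\nu)$ lies in degree $\#\{a\in\sT_\nu:\eta_y(a)<0\}-d_\nu/2$. It is the tensor product of the character $c(y,\nu)$, the exterior algebra on the $-|b|_y$ with $b\in\sN_\nu$, and the symmetric algebra on the $-|a|_y$ with $a\in\sT_\nu$. In particular $\eta_y\le w(y,\nu)$ on its characters.
\item If $S$ is simple of coweight $\nu$, then $C_{y,\nu}(S)\cong f_S\otimes C_{y,\nu}(\cM_\nu)$.
\item For $\kappa\in X_*$,
\[w(\kappa,\nu)=\tfrac14(d_{\kappa+\nu}-d_\kappa)+\tfrac14\int_0^1Q(\nu,\kappa+s\nu)\,ds .\]
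\end{enumerate}
\end{lemma}

\begin{proof}
The attracting set of $t^\nu$ in $\overline{\Gr}_\nu$ lies in the open orbit. So (1) and (2) follow from \eqref{eq:Kempf}, \eqref{eq:zeta} and Proposition~\ref{prop:KP}(2).

For integers $k$ and $l>0$ we have
\[\sum_{i=0}^{l-1}|k+i+\tfrac12|=l\int_0^1|k+sl|\,ds,\qquad \sum_{i=0}^{l-1}|k+i|=l\int_0^1|k+sl|\,ds+\tfrac12(|k|-|k+l|).\]
Apply these with $(k,l)=(\chi(\kappa),\chi(\nu))$ and $(\alpha(\kappa),\alpha(\nu))$ respectively. Part (3) follows, because the weights are symmetric under $\chi\mapsto-\chi$ and $d_\kappa=\sum_{\alpha>0}|\alpha(\kappa)|$.
\end{proof}

\subsection{Computation at the singular point}

Suppose that $G$ is almost simple, $\lambda=\theta^\vee$, and $|\chi(\lambda)|\le1$ for all $\chi$. Then $\overline{\Gr}_\lambda=\Gr_\lambda\sqcup\{t^0\}$ has dimension $2h-2$, where $h=\rho(\lambda)+1$. There are $2h-4$ roots with $\alpha(\lambda)=1$, and they form pairs $\{\alpha,\theta-\alpha\}$. For a long root $\beta$, put $y_\beta=y-\frac12\beta(y)\beta^\vee$.

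\begin{lemma}\label{lem:vertex}
For generic $y$ we have $C_{y,0}(\cM_\lambda)\preceq\bigoplus_{\beta\text{ long}}Z_{y,\beta}$. Here $Z_{y,\beta}$ has the form \eqref{eq:Kempf}, and it depends on $y$ only through the signs of the numbers $\alpha(y)$ and $\beta(y)+1$. On its characters,
\[\eta_y\le\tfrac14Q(\beta^\vee,y_\beta)-\tfrac12\max(1,|\beta(y)|).\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first express the intermediate extension as a direct image. The orbit $\Gr_\lambda$ is a line bundle over $Y=G\cdot t^\lambda$, with fiber of weight $\theta+\delta$ at $t^\lambda$. Adding a section $D\cong Y$ at infinity gives a $\mathbb P^1$-bundle $\widetilde X\to Y$. There is a resolution $\pi:\widetilde X\to\overline{\Gr}_\lambda$ which contracts $D$ to $t^0$ \cite[\S7]{NP01}.

The space $N_\cO/(N_\cO\cap t^\lambda N_\cO)$ is the quotient of $N$ on which $\lambda$ has weight $1$. So the associated bundle is pulled back from $Y$. Let $\mathcal N$ be the pullback to $\widetilde X$. Write $k+2l_k=h-2+\sigma_k$ with $l_k\in\Z$ and $\sigma_k\in\{0,1\}$, and put
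\[\cE_k=\textstyle\bigwedge^k\mathcal N^*\otimes\cO_{\widetilde X}(l_kD)\otimes\zeta_\lambda .\]
Every highest weight $\mu$ of the homogeneous bundle $\cE_k(jD)|_D$ satisfies
\[(\mu+\rho)(\theta^\vee)=-k-2(l_k+j)+h-1=1-\sigma_k-2j .\]
If this number is positive, then $\mu+\rho$ pairs negatively with at most one root from each pair $\{\alpha,\theta-\alpha\}$. If it is negative, then $\mu+\rho$ pairs negatively with $\theta$ and with at least one root from each pair. If it is zero, then $\mu+\rho$ is singular. By Bott's theorem, $\cE_k(jD)|_D$ therefore has cohomology only in degrees $\le h-2$ when $j\le0$, and only in degrees $\ge h-1$ when $j\ge1$.

The theorem on formal functions now gives $R^i\pi_*\cE_k=0$ for $i\ge h-1$. Also $H^i_D(\cE_k)=\varinjlim_jH^{i-1}(\cE_k(jD)/\cE_k)$ vanishes for $i\le h-1$. These two conditions characterize the intermediate extension. Hence
\[\Xi\cM_\lambda\cong\bigoplus_kR\pi_*\cE_k[h-1]\]
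as $\hT$-equivariant complexes.

\textbf{Step 2.} The fixed points $p_\beta$ of $D$ are indexed by the long roots. The tangent weights of $\widetilde X$ at $p_\beta$ are $\beta$, $-\beta-\delta$, and the roots $\alpha$ with $\alpha(\beta^\vee)=1$. The set $\pi^{-1}(S_{y,0})$ is the union of the attracting cells of the $p_\beta$. Let $Z_{y,\beta}$ be the module \eqref{eq:Kempf} for $\bigoplus_k\cE_k$ at $p_\beta$. It remains to bound its characters.

Put $u=\beta(y)$. A character of the fiber of $\cE_k$ at $p_\beta$ is given by a $k$-element subset $J$ of the weights with $\chi(\beta^\vee)=1$. For these weights $\chi(y)+\frac12=\chi(y_\beta)+\frac12(u+1)$. So on this character $\eta_y$ takes the value
\[-\sum_{\chi\in J}\chi(y_\beta)-\tfrac12(h-2+\sigma_k)(u+1)+\tfrac12(h-1).\]
The values of $\eta_y$ on the tangent weights add up to $(h-2)u-1$. Therefore
\[\eta_y(\det T^-)=\tfrac12\big((h-2)u-1\big)-\tfrac12\Big(|u|+|u+1|+\sum_{\alpha(\beta^\vee)=1}|\alpha(y)|\Big).\]
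The sum of the last two expressions is
\begin{equation}\label{eq:vertex}
-\sum_{\chi\in J}\chi(y_\beta)-\tfrac12\sum_{\alpha(\beta^\vee)=1}|\alpha(y)|-\tfrac12\big(|u|+|u+1|+\sigma_k(u+1)\big).
\end{equation}
We estimate its three terms. By conformality, $\sum_{\chi(\beta^\vee)=1}\chi$ is a multiple of $\beta$, and so vanishes at $y_\beta$. Thus the first term is at most $\frac12\sum_{\chi(\beta^\vee)=1}|\chi(y_\beta)|$. In the second term,
\[|\alpha(y)|+|(\beta-\alpha)(y)|\ge|2\alpha(y)-u|=|\alpha(y_\beta)|+|(\beta-\alpha)(y_\beta)|.\]
So the first two terms add up to at most $\frac14Q(\beta^\vee,y_\beta)$. The bracket in the third term of \eqref{eq:vertex} is at least $|u|+\max(u+1,0)\ge\max(1,|u|)$. Finally, the symmetric algebra in \eqref{eq:Kempf} only lowers $\eta_y$.
\end{proof}

\section{The full subcategory $\KP_\lambda$}\label{sec:sub}

From now on, either $G$ is almost simple and $\lambda=\theta^\vee$, or $(G,N,\lambda)=(\SO_n,V^{\oplus n-2},e_1)$. In both cases we assume $|\chi(\lambda)|\le1$ for all $\chi$, as holds in every row of the table. We write $L=\cM_\lambda$.

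\subsection{Computation of duals}

\begin{lemma}\label{lem:dual}
The object $L$ is self-dual, and $\Xi L$ is semisimple.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, the bundle $\cE$ attached to $\cM_\nu$ in Proposition~\ref{prop:KP}(2) has the same character at $t^\nu$ as $\cE^*\otimes\Omega^{d_\nu}_{\Gr_\nu}$. So the simple object $S=\D\cM_\nu$ has trivial $f_S$, that is, $\D\cM_\nu\cong\cM_\nu$. Since $-w_0\lambda=\lambda$, Proposition~\ref{prop:KP}(4) shows that $L$ is self-dual.

The stabilizer of $t^\lambda$ acts on $N_\cO/(N_\cO\cap t^\lambda N_\cO)$ through its reductive quotient. Hence $\Xi L$ is the intermediate extension of a sum of irreducible bundles.
\end{proof}

Thus $\KP_\lambda$ is rigid. Define a \emph{walk} to be a sequence $0=\kappa_0,\kappa_1,\dots,\kappa_k$ in $X_*$ whose steps $\kappa_i-\kappa_{i-1}$ lie in $W\lambda$. When $\lambda=\theta^\vee$ we also allow the step $0$. Iterating Lemma~\ref{lem:conv} gives
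\begin{equation}\label{eq:walks}
C_{y,\nu}(L^{*k})\preceq\bigoplus_{\text{walks with }\kappa_k=\nu}\ \bigotimes_{i=1}^k\tau_{\kappa_{i-1}}C_{y+\kappa_{i-1},\,\kappa_i-\kappa_{i-1}}(L).
\end{equation}

\subsection{The function $Q$ on the orbit $W\lambda$}

Consider the following conditions.
\begin{enumerate}
\item[(Q)] $Q(\gamma,\nu+s\gamma)\le0$ for all $\gamma,\nu\in W\lambda$ and $s\in\R$.
\item[(Q$'$)] Condition (Q) holds, and $Q(\gamma,\nu)<0$ for $\gamma,\nu\in W\lambda$ with $\nu\neq\pm\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:Q}
The hypotheses of Theorem~\ref{thm:crit}(1) and (2) imply \textup{(Q)} and \textup{(Q$'$)} respectively. All rows \textup{(I)} satisfy \textup{(Q$'$)}. Rows \textup{(II)} and \textup{(III)} satisfy \textup{(Q)}.
\end{lemma}

\begin{proof}
Let $\lambda=\theta^\vee$ and $\gamma,\nu\in W\lambda$. If $\nu=\pm\gamma$, then $Q(\gamma,\nu+s\gamma)=0$.

Suppose that $\gamma$ and $\nu$ are neither proportional nor orthogonal. Then they are coroots of a subalgebra $\mathfrak{sl}_3$ whose roots are long. All coroots of this subalgebra have weights in $\{0,\pm1\}$ on $N$ and on $\g/\mathfrak{sl}_3$. So both modules are sums of representations of dimensions $1$ and $3$. By conformality, $N$ has six more summands of dimension $3$ than $\g/\mathfrak{sl}_3$. For $y=(y_1,y_2,y_3)$ in the Cartan subalgebra of $\mathfrak{sl}_3$, this gives
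\[Q(e_1-e_2,y)=2\sum_{i=1,2}\Big(3|y_i|-\sum_{j=1}^3|y_i-y_j|\Big).\]
This is $\le0$ because $3y_i=\sum_j(y_i-y_j)$. It equals $-4$ when $y$ is a coroot other than $\pm(e_1-e_2)$.

Suppose that $\gamma$ and $\nu$ are orthogonal. Subtract $|s|Q(\gamma,\gamma)=0$ from $Q(\gamma,\nu+s\gamma)$. Only the weights and roots with values $(\pm1,\pm1)$ on $(\gamma,\nu)$ remain, so
\[Q(\gamma,\nu+s\gamma)=4\big(\sm(N)-\sm(\g)\big)\max(1-|s|,0).\]
This proves the first assertion.

The group $G_2$ has no orthogonal long roots. For the other groups in the table with $\lambda=\theta^\vee$, there is at most one $W$-orbit of such pairs. The values are as follows.
\[\begin{array}{c|ccccc|cc}
 &\SL_n&\Spg_{2n}&F_4&E_6&E_7&\text{(II)}&\text{(III)}\\ \hline
\sm(N)&0&0&3&4&6&2&1\\
\sm(\g)&2&1&5&6&8&2&1
\end{array}\]
To see the exceptional entries, take the pair $e_1\pm e_2$ in the subalgebra $\mathfrak{so}_l$, with $l=9,10,12$. Its adjoint, vector and spin representations have $\sm=l-4$, $1$ and $0$. The modules $\mathbf{26},\mathbf{27},\mathbf{56}$ contain $1,1,2$ vector representations. Their other summands, and all summands of $\g/\mathfrak{so}_l$, are spin or trivial.

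Finally, for $\SO_n$ a direct computation gives $Q(e_i,y)=-4\sum_{j\ne i}\max(|y_j|-|y_i|,0)$. This implies (Q$'$).
\end{proof}

\subsection{Commutativity constraint of $\KP_\lambda$}

\begin{proposition}\label{prop:sym}
If \textup{(Q)} holds, then $\rr$ is a symmetric braiding on $\KP_\lambda$. If \textup{(Q$'$)} holds, then moreover $\dim\End(L*L)\le2$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:walks} with $y=x$, $\nu=0$ and $k=4$. On the summand of a given walk, $\eta_x$ is bounded by the sum of the four bounds from Lemmas~\ref{lem:smooth}(1) and~\ref{lem:vertex}. Call this sum $B(x)$. It is continuous in $x$, and we first evaluate it at $x=0$.

Each step has $\kappa_1$ or $\kappa_3$ as an endpoint, and these lie in $W\lambda\cup\{0\}$. By (Q), a zero step therefore contributes at most $-\frac12$. By (Q) and Lemma~\ref{lem:smooth}(3), a nonzero step contributes at most $\frac14(d_{\kappa_i}-d_{\kappa_{i-1}})$. These differences add up to zero. Hence $B(0)\le0$, and $B(x)<1$ for all walks when $x$ is small.

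Since $L$ is self-dual, $\rr_{L,L}$ gives a nonzero morphism $\one\otimes\Lambda\delta\to L^{*4}$, where $\Lambda=\Lambda(L,L)$. By Lemma~\ref{lem:perv}(1), the character $\Lambda\delta$ occurs in $C_{x,0}(L^{*4})$. So $\Lambda=\eta_x(\Lambda\delta)<1$, and Lemma~\ref{lem:sym} applies.

Now assume (Q$'$). We have $\End(L*L)=\Hom(\one,L^{*4})$, so we must bound the multiplicity of the trivial character. Walks with $B(0)<0$ do not contribute when $x$ is small. If $B(0)=0$, there is no zero step and every integral in Lemma~\ref{lem:smooth}(3) vanishes. By (Q$'$), the walk is then
\[(0,\gamma,0,\gamma',0)\quad\text{or}\quad(0,\gamma,2\gamma,\gamma,0),\qquad\gamma,\gamma'\in W\lambda .\]
Consider a step $\nu$ of such a walk which starts at $\kappa\neq0$. The form $\eta_{x+\kappa}$ is strictly positive on $\sN_\nu\cup\sT_\nu$ if the step leads away from $0$, and strictly negative otherwise. By \eqref{eq:zeta}, $w(x+\kappa,\nu)$ is $d_\lambda/4$ or $-d_\lambda/4$ accordingly. For a step $\gamma$ which starts at $0$, the form $\eta_x$ is strictly positive on $\sN_\gamma$, and
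\[w(x,\gamma)=\tfrac14d_\lambda-\sum_{\alpha<0,\ \alpha(\gamma)>0}|\alpha(x)| .\]
So $B(x)<0$ unless every step starting at $0$ is dominant, that is, equal to $\lambda$. Exactly two walks have this property. For each of them $B(x)=0$, and by Lemma~\ref{lem:smooth}(1) this maximum is attained with multiplicity one.
\end{proof}

Together with Lemma~\ref{lem:Q}, this proves Theorem~\ref{thm:crit}(1).

\section{$\KP_\lambda$ at the $K$-group level}\label{sec:K}

\subsection{Difference operators}

Let $\mathcal A$ be the ring of finite sums $\sum_{\nu\in X_*}f_\nu u^\nu$, where the $f_\nu$ are rational functions on $\hT$ and $u^\nu f=\tau_\nu(f)u^\nu$. Fix a total order on the group $X_*$ refining the dominance order. Leading terms are multiplicative, so $\mathcal A$ is a domain. We recall the usual localization map to $\mathcal A$ \cite{BFM05,BFN18} in the form we need.

Near $t^\nu$, the support of $\Xi F$ embeds equivariantly in a representation of $\hT$ whose weights are real or imaginary affine roots. Apply \eqref{eq:Kempf} to a finite free resolution there. It shows that the Euler characteristic of $C_{y,\nu}(F)$ is an expansion of a rational function $v_\nu(F)$ which does not depend on $y$. (In half-integral degree $i$, the sign $(-1)^i$ means $e^{\pi\sqrt{-1}\,i}$.) Put $v(F)=\sum_\nu v_\nu(F)u^\nu$.

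\begin{proposition}\label{prop:K}\
\begin{enumerate}
\item $v:K(\KP)\to\mathcal A$ is an injective ring homomorphism.
\item Let $\nu,\nu'$ be dominant, with $\chi(\nu)\chi(\nu')\ge0$ for all $\chi$. Then $\cM_{\nu+\nu'}$ occurs once in $\cM_\nu*\cM_{\nu'}$, and all other composition factors have smaller coweight.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $v$ is multiplicative by Lemma~\ref{lem:conv}. Let $S$ be simple of coweight $\nu$. By Lemma~\ref{lem:smooth}, the leading term of $v(S)$ is
\begin{equation}\label{eq:lead}
[f_S]\,v_\nu(\cM_\nu)\,u^\nu,\qquad v_\nu(\cM_\nu)=(-1)^{-d_\nu/2}e^{\zeta_\nu}\frac{\prod_{b\in\sN_\nu}(1+e^{-b})}{\prod_{a\in\sT_\nu}(1-e^{-a})}.
\end{equation}
These terms are linearly independent, which proves (1).

In (2), we have $\sN_{\nu+\nu'}=\sN_\nu\sqcup\tau_\nu\sN_{\nu'}$, and likewise for $\sT$. So $v(\cM_\nu*\cM_{\nu'})$ has the same leading term as $v(\cM_{\nu+\nu'})$. The convolution is supported over $\overline{\Gr}_{\nu+\nu'}$, and (2) follows.
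\end{proof}

\subsection{A cone of coweights in cases (II) and (III)}

For the rest of this section, $(G,N)$ is in row (II) or (III). The span $\fa$ of $\gamma_1,\dots,\gamma_r$ is the fixed space of $-w_0$. Put
\[\Omega=\{\pm\gamma_i\},\qquad\fa_+=\Big\{\sum y_i\gamma_i:y_1>\dots>y_r>0\Big\},\qquad\Pi=X_*\cap\overline{\fa}_+ .\]
Thus $\Pi$ is the set of dominant coweights in $\fa$. It is the free commutative monoid on the elements $\varpi_j=\gamma_1+\dots+\gamma_j$. Points of $\fa_+$ are strictly dominant. Each weight of $N$ either vanishes on $\fa$ or has a constant nonzero sign on $\fa_+$. Fix $\xi\in\fa_+$ whose $r$ coordinates are linearly independent over $\Q$.

\begin{lemma}\label{lem:xi}\
\begin{enumerate}
\item $Q$ vanishes on $\fa\times\fa$.
\item $Q(\gamma,\xi)<0$ for $\gamma\in W\lambda\setminus\Omega$.
\item $Q(\beta^\vee,\xi_\beta)<2|\beta(\xi)|$ for every long root $\beta$.
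\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fa$ is the real Cartan subalgebra of a subgroup $\Spg(U)\subset G$ with $\dim U=2r$. In both rows, up to trivial summands, the virtual representation $N-\g$ restricts to $4U+\bigwedge^2U-\Sym^2U$. Its nonzero weights are $\pm e_i$ with multiplicity $4$, and $\pm2e_i$ with multiplicity $-1$. This proves (1). In case (III), $\fa$ is the whole space, so (2) and (3) follow.

In case (II), let $\beta=e_i-e_j$, and write $y^k$ for the standard coordinates of $y$. Suppose that $y$ agrees with $\xi$ outside the coordinates $i$ and $j$. Then
\begin{gather*}
Q(\beta^\vee,y)=2g(y^i)+2g(y^j)+4|y^i|+4|y^j|-4|y^i-y^j|,\\
g(s)=\sum_{k\ne i,j}\big(|s+\xi^k|-|s-\xi^k|\big)=-\sum_{k=i,j}\big(|s+\xi^k|-|s-\xi^k|\big).
\end{gather*}
The last equality holds because the coordinates of $\xi$ are symmetric about $0$. Substituting $y=\xi$ and $y=\xi_\beta$ gives
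\begin{align*}
Q(\beta^\vee,\xi)&=-4|\xi^i+\xi^j|,\\
Q(\beta^\vee,\xi_\beta)-2|\beta(\xi)|&=-2\,\big|\,2|\xi^i+\xi^j|-|\xi^i-\xi^j|\,\big| .
\end{align*}
The first expression vanishes only if $\beta^\vee\in\Omega$. The second vanishes only if one of $\xi^i,\xi^j$ is $-3$ times the other, which the choice of $\xi$ excludes.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\nu\in X_*\cap\fa$, and let $y$ be generic with $y,y+\nu\in\fa_+$. Then $C_{y,\nu}(\cM_\nu)$ lies in degree $-\rho(\nu)$. The character $c_\nu:=c(y,\nu)$ is independent of $y$, additive in $\nu$, and trivial on $T$.
\end{lemma}

\begin{proof}
The value of $\eta_y$ on an element of $\sT_\nu$ or $\sN_\nu$ is the value of the underlying $\alpha$ or $\chi$ at a point of the segment $[y,y+\nu]$. So its sign is the sign of $\alpha$ or $\chi$ on $\fa_+$. By Lemma~\ref{lem:smooth}(1), the degree is $\sum_{\alpha<0}\max(\alpha(\nu),0)-d_\nu/2=-\rho(\nu)$.

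Write $\chi>0$ if $\chi$ is positive on $\fa_+$, and put $\psi=\sum_{\chi>0}|\chi(\nu)|\chi-\sum_{\alpha>0}|\alpha(\nu)|\alpha$. Summing the arithmetic progressions in $\sN_\nu$ and $\sT_\nu$ gives
\[2c(y,\nu)=\psi+\tfrac12\psi(\nu)\delta+\sum_{\chi>0}\chi(\nu)(\eps-\tfrac12\delta)+\rho(\nu)\delta .\]
The weight $\psi$ is invariant under $-w_0$. On $\fa_+$ it equals $\frac12Q(\nu,\cdot)$, which is zero. Hence $\psi=0$.
\end{proof}

\subsection{Characters}

The \emph{$\xi$-degree} of a character of $\hT$ is the value at $\xi$ of its restriction to $T$. For $\nu=\sum\nu_i\gamma_i$, write $z^\nu=\prod z_i^{\nu_i}$ and $|\nu|=\sum|\nu_i|$.

\begin{proposition}\label{prop:ch}
Let $F$ be a direct summand of $L^{*k}$, and let $y=s\xi$ be generic with $s\gg0$.
\begin{enumerate}
\item The characters of $C_{y,\nu}(F)$ have $\xi$-degree $\le0$. The part of $\xi$-degree $0$ vanishes unless $\nu$ is a sum of $k$ elements of $\Omega$. In that case it consists of $m_\nu(F)$ copies of $c_\nu$, in cohomological degree $-\rho(\nu)$.
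\item The rule $\ch F=\sum_\nu m_\nu(F)z^\nu$ defines a ring homomorphism on the subring of $K(\KP)$ spanned by such summands, and $\ch L=\sum_i(z_i+z_i^{-1})$.
\item If $F\ne0$, then $\ch F\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are finitely many walks of length $k$. For $s\gg0$, the modules which bound their steps in \eqref{eq:walks} do not depend on $s$. Divide the bounds of Lemmas~\ref{lem:smooth}(1) and~\ref{lem:vertex} by $s$, and let $s\to\infty$. The $\xi$-degree is at most $\frac14Q(\gamma,\xi)$ for a step $\gamma\ne0$. For a zero step it is at most $\max_\beta\big(\frac14Q(\beta^\vee,\xi_\beta)-\frac12|\beta(\xi)|\big)$. By Lemma~\ref{lem:xi}, these bounds are zero for steps in $\Omega$ and negative for all others.

If all steps of a walk lie in $\Omega$, then all points $y+\kappa_i$ lie in $\fa_+$. The generators $-|a|_y$ and $-|b|_y$ of Lemma~\ref{lem:smooth}(1) then have negative $\xi$-degree at every step. By Lemma~\ref{lem:cone}, the walk contributes exactly one copy of $c_\nu$, in degree $-\rho(\nu)$. This proves (1) for $L^{*k}$, and hence for its summands.

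(2) The $\xi$-degree extends to rational functions. It defines a filtration of $\mathcal A$ in which each $u^\nu$ has degree $0$, and the associated graded ring is a domain. The modules used in (1) are finite dimensional above any given $\xi$-degree. So the Euler characteristic of $C_{y,\nu}(F)$ is the expansion of $v_\nu(F)$ by decreasing $\xi$-degree. Thus $v(F)$ has degree $\le0$, and its component of degree $0$ is $\sum_\nu m_\nu(F)\tilde u^\nu$, where $\tilde u^\nu=(-1)^{\rho(\nu)}e^{c_\nu}u^\nu$. By Lemma~\ref{lem:cone}, $\tilde u^\nu\tilde u^{\nu'}=\tilde u^{\nu+\nu'}$. This proves (2).

(3) By Proposition~\ref{prop:K}, $v(F)\ne0$. Let $\Theta$ be its symbol in the associated graded ring. The coordinates of $\xi$ are rationally independent, so the $\xi$-degree of a character determines its restriction to $\fa$. Hence there is $\phi\in\fa^*$ such that $\Theta$ has degree $\phi(\xi)$, and $\tilde u^\gamma\Theta=e^{\phi(\gamma)\delta}\,\Theta\,\tilde u^\gamma$ for $\gamma\in\Omega$.

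By Proposition~\ref{prop:sym}, $v(F)$ commutes with $v(L)$. Taking symbols gives
\[\Theta\cdot\sum_{\gamma\in\Omega}\big(e^{\phi(\gamma)\delta}-1\big)\tilde u^\gamma=0 .\]
So $\phi=0$. Thus $v(F)$ has degree exactly $0$, and $\ch F\ne0$.
\end{proof}

\section{Tannakian structure on $\KP_\lambda$}\label{sec:Tan}

\subsection{Deligne's theorem}

Assume (Q). The object $\cM_{2\lambda}$ occurs once in $L*L$, so it lies in one eigenspace of the involution $\rr_{L,L}$. We let the symmetric groups act on the powers $L^{*k}$ through $\pm\rr_{L,L}$. We choose the sign so that $\cM_{2\lambda}$ occurs in $\Sym^2L$. Schur functors of $L$ will refer to this action.

Suppose that some Schur functor kills $L$. By \cite[Thm.~0.6 and \S1]{Del02}, $\KP_\lambda$ is then the category of representations of an affine supergroup $H'$ on which a fixed element of $H'$ acts by the parity operator. The generator $L$ corresponds to a faithful representation $E$. After changing the parity of $E$ if necessary, the Schur functors of $L$ become the usual Schur functors of $E$.

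\begin{lemma}\label{lem:even}
If $E$ is purely even, then $\KP_\lambda\cong\Rep(H')$ as monoidal categories. The group $H'$ is a connected reductive subgroup of $\Spg(E)$ or $\SO(E)$, and it acts irreducibly on $E$.
\end{lemma}

\begin{proof}
The supergroup $H'$ embeds in the ordinary group $\mathrm{GL}(E)$, so it is an ordinary group. Since $L$ is simple and self-dual, $E$ is irreducible and carries an invariant symmetric or skew form. A group with a faithful irreducible representation is reductive. The class $R$ of the regular representation of $\pi_0(H')$ satisfies $R^2=|\pi_0(H')|\,R$. By Proposition~\ref{prop:K}, $K(\KP_\lambda)$ is a domain. So $H'$ is connected.
\end{proof}

Under this equivalence, $\rr$ is the usual commutativity constraint, up to the sign caused by the parity change.

\subsection{Proof of Theorem~\ref{thm:crit}(2) and of case (I)}

By Lemma~\ref{lem:Q}, condition (Q$'$) holds. The composition $e:L*L\to\one\to L*L$ of evaluation and coevaluation has image $\one$. By Proposition~\ref{prop:sym}, $\mathrm{id}$ and $e$ form a basis of $\End(L*L)$. The projector onto $\bigwedge^2L$ kills the composition factor $\cM_{2\lambda}$, so it is a multiple of $e$. Hence $\bigwedge^2L$ is $0$ or $\one$.

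It follows that $\bigwedge^2L*L=\bigwedge^3L\oplus\mathbb S_{(2,1)}L$ has length at most one. So a Schur functor kills $L$. Let $(p|q)$ be the dimension of $E$. Then
\[\tbinom p2+pq+\tbinom{q+1}2=\dim\textstyle\bigwedge^2E\le1 .\]
Also $p+q\ge2$, because $L*L$ is not simple. This forces $(p|q)=(2|0)$. By Lemma~\ref{lem:even}, $H'$ is a connected irreducible subgroup of $\SL_2$, so $H'=\SL_2$.

By Proposition~\ref{prop:K}(2), $\cM_{k\lambda}$ occurs in $L^{*k}$ and in no smaller power. So it corresponds to $\Sym^k\C^2$. \qed

\subsection{Vanishing of an exterior power}

From now on $(G,N)$ is in row (II) or (III). We use three classical facts about a series $h(X)=1+\sum_{k\ge1}h_kX^k$.
\begin{enumerate}
\item[(a)] Over a field, $h$ is rational if, for some fixed $l$, the Hankel determinants $\det(h_{k+i+j})_{0\le i,j\le l}$ vanish for all large $k$.
\item[(b)] Suppose that the $h_k$ lie in a factorial domain $R$, and that $h=A/B$ in lowest terms over its fraction field, with $A(0)=B(0)=1$. Then $A,B\in R[X]$. This is Fatou's lemma \cite{Cha72}.
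\item[(c)] If $h$ is real and rational, and all minors of the matrix $(h_{j-i})$ are nonnegative, then $h=\prod_j(1+q_jX)/\prod_i(1-p_iX)$ with $p_i,q_j>0$ \cite{ASW52}.
\end{enumerate}

\begin{proposition}\label{prop:wedge}
We have $\bigwedge^{2r+1}L=0$.
\end{proposition}

\begin{proof}
Write $L^{*k}=\bigoplus_{\pi\vdash k}(\mathbb S_\pi L)^{\oplus\dim\pi}$, where $\dim\pi$ is the dimension of the Specht module. Evaluate $\ch$ at $z=(1,\dots,1)$. By Proposition~\ref{prop:ch}, $\mathbb S_\pi L\neq0$ implies $\dim\pi\le(2r)^k$. Since $\sum_\pi(\dim\pi)^2=k!$, some $\mathbb S_\pi L$ vanishes. Then $\mathbb S_{\pi'}L=0$ for all $\pi'\supset\pi$, and in particular for all large rectangles.

Put $h_k=\ch\Sym^kL\in R=\Q[z_1^{\pm1},\dots,z_r^{\pm1}]$. By the Jacobi--Trudi formula together with (a) and (b), we have $h=A/B$ in lowest terms, with $A,B\in R[X]$. Let $A_1\in R$ be the coefficient of $X$ in $A$. We claim that $A_1=0$.

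The minors of $(h_{j-i})$ are characters of skew Schur functors of $L$. So they are nonnegative at every $z\in\R_{>0}^r$. For $z$ in a dense subset of $\R_{>0}^r$, the specializations of $A$ and $B$ remain coprime. At such $z$, (c) gives $A_1(z)=\sum_jq_j$ and
\begin{equation}\label{eq:wedge}
\sum_k\ch\big(\textstyle\bigwedge^kL\big)(z)\,X^k=\displaystyle\frac1{h(-X)}=\frac{\prod_i(1+p_iX)}{\prod_j(1-q_jX)}.
\end{equation}
The coefficient of $X^2$ shows that $A_1(z)^2\le2\ch(\bigwedge^2L)(z)$. By continuity this holds on all of $\R_{>0}^r$.

By our choice of sign, $\bigwedge^2L$ vanishes over $\Gr_{2\lambda}$. This orbit contains $t^{2\gamma}$ for every $\gamma\in\Omega$. So each variable occurs in $\ch\bigwedge^2L$ only with exponents $0$ and $\pm1$. Letting one variable tend to $0$ or $\infty$ in the inequality, we see that $A_1$ is constant. On the other hand, $h$ is invariant under $(z,X)\mapsto(-z,-X)$. Hence so is $A$, and $A_1$ is odd. This proves that $A_1=0$.

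So there are no $q_j$, and $A=1$. Let $l=\deg B$. By \eqref{eq:wedge} and Proposition~\ref{prop:ch}(3), $\bigwedge^lL\neq0$ and $\bigwedge^{l+1}L=0$. Finally, apply (c) at $z=(1,\dots,1)$. It gives $l$ positive numbers $p_i$ with $\sum p_i=2r$ and $\prod p_i=\ch(\bigwedge^lL)(1,\dots,1)\ge1$. By the inequality of arithmetic and geometric means, $l\le2r$.
\end{proof}

Therefore $E$ is purely even, of dimension at most $2r$. By Lemma~\ref{lem:even}, the category $\KP_\lambda\cong\Rep(H')$ is semisimple, and $H'$ has rank at most $r$.

\subsection{The simple objects of $\KP_\lambda$}

\begin{lemma}\label{lem:fund}
For $2\le j\le r$, the object $\cM_{\varpi_j}$ is a summand of $\cM_{\varpi_{j-1}}*L$.
\end{lemma}

\begin{proof}
By induction, $F=\cM_{\varpi_{j-1}}*L$ lies in $\KP_\lambda$, so it is semisimple. Take $x\in\fa_+$ close to $0$, and apply Lemma~\ref{lem:conv} to $C_{x,\varpi_j}(F)$. The terms are indexed by decompositions $\varpi_j=\nu+\gamma$, with $t^\nu\in\overline{\Gr}_{\varpi_{j-1}}$ and $t^\gamma\in\overline{\Gr}_\lambda$.

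Comparing sums of absolute values of coordinates determines these pairs. In case (III), $\gamma=e_i$ with $i\le j$. In case (II), $\gamma=e_i-e_{i'}$ with $i\le j$ and $i'>n-j$. So every pair $(\nu,\gamma)$ is $W$-conjugate to $(\varpi_{j-1},\gamma_j)$.

By Lemma~\ref{lem:smooth}(1), $\eta_x$ attains its maximum on the term $(\nu,\gamma)$ exactly once, at the character
\[\zeta_\nu+\zeta_\gamma-\sum_{\eta_x(b)<0}b+\sum_{\eta_x(a)<0}a .\]
Here $b$ runs over $\sN_\nu\sqcup\tau_\nu\sN_\gamma$, and $a$ runs over $\sT_\nu\sqcup\tau_\nu\sT_\gamma$. Since $x$ is small, this character equals $\omega(\nu,\gamma)+\omega'(\nu,\gamma)$. The term $\omega$ is given by the same formula with $\eta_0$ in place of $\eta_x$. The term $\omega'$ is the sum of those $a$ which are negative roots of $G$.

For the pair $(\varpi_{j-1},\gamma_j)$ we have $\omega'=0$, because $\varpi_{j-1}$ and $\varpi_j$ are dominant. By Lemma~\ref{lem:cone}, this term lies in degree $-\rho(\varpi_j)=-d_{\varpi_j}/2$ and has $\omega=c_{\varpi_j}$. Now $\omega$ is $W$-equivariant, and $c_{\varpi_j}$ is $W$-invariant. So $\omega=c_{\varpi_j}$ for all pairs. For every other pair, $\nu$ is not dominant, and hence $\eta_x(\omega')<0$.

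Thus $\eta_x$ attains its maximum on $C_{x,\varpi_j}(F)$ exactly once, at $c_{\varpi_j}$ and in degree $-d_{\varpi_j}/2$. Let $S$ be the simple summand of $F$ which carries this character. By Lemma~\ref{lem:perv}(2), $S$ has coweight $\varpi_j$. By Lemmas~\ref{lem:smooth}(2) and~\ref{lem:cone}, the highest weight of $f_S$ is zero. So $S=\cM_{\varpi_j}$.
\end{proof}

\begin{proposition}\label{prop:simples}
The group $H'$ has rank $r$. The simple objects of $\KP_\lambda$ are the $\cM_\nu$ with $\nu\in\Pi$. The smallest power of $L$ containing $\cM_\nu$ is $L^{*|\nu|}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fund} and Proposition~\ref{prop:K}(2), $\cM_\nu$ occurs in $L^{*|\nu|}$ for every $\nu\in\Pi$. By Lemma~\ref{lem:cone}, $\ch\cM_\nu$ contains $z^\nu$. So $\cM_\nu$ occurs in no smaller power.

By \eqref{eq:lead}, simple objects of $\KP_\lambda$ with linearly independent coweights have algebraically independent classes. The ring $K(\Rep H')$ has transcendence degree $\operatorname{rank}H'\le r$. So the rank is exactly $r$. Moreover, the coweight $\nu$ of any simple $S\in\KP_\lambda$ lies in the span $\fa$ of the $\varpi_j$, and hence in $\Pi$.

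It remains to show that $f_S$ is trivial. The classes of $S$ and $\cM_\nu$ both commute with that of $\cM_{\varpi_j}$. Comparing leading terms gives $\tau_{\varpi_j}[f_S]=[f_S]$ for all $j$. So all characters of $f_S$ vanish on $\fa$, and have $\xi$-degree $0$. Now $S$ is a summand of some $L^{*k}$. By Lemmas~\ref{lem:smooth}(2) and~\ref{lem:cone}, $C_{s\xi,\nu}(S)$ contains $f_S\otimes c_\nu$. Proposition~\ref{prop:ch}(1) then shows that $f_S$ is trivial.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{thm:main}}

Since $H'$ has rank $r$, we have $\dim E=2r$. Thus $H'$ is a connected reductive subgroup of maximal rank in $\Spg_{2r}$ or $\SO_{2r}$. The proper subgroups of this kind are block diagonal products of classical groups, and they act reducibly on $E$. So $H'$ is $\Spg_{2r}$ or $\SO_{2r}$.

By Proposition~\ref{prop:simples}, the simple objects occurring in some $L^{*k}$ with $k\le r$ are counted by the partitions of size at most $r$. For $\SO_{2r}$ there would be one more, because $\bigwedge^rE$ splits in two. Hence $H'=\Spg_{2r}=H$.

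Identify $\Pi$ with the set of partitions with at most $r$ rows. The equivalence sends the irreducible representation $E_\pi$ to $\cM_{\varphi(\pi)}$, for some bijection $\varphi:\Pi\to\Pi$. By Proposition~\ref{prop:simples}, $|\varphi(\pi)|=|\pi|$. We show that $\varphi$ is additive.

Let $E_\sigma$ be a constituent of $E_\pi\otimes E_{\pi'}$, so that $\sigma\le\pi+\pi'$. By \cite[\S2]{KLV14}, there is a representation $E'$ such that, for all $k$, every constituent of $E_\sigma^{\otimes k}$ occurs in $E_{\pi+\pi'}^{\otimes k}\otimes E'$. Compare the dimensions of the supports in $\Gr$ and let $k\to\infty$. This gives $d_{\varphi(\sigma)}\le d_{\varphi(\pi+\pi')}$. By Proposition~\ref{prop:K}(2), the unique constituent of $\cM_{\varphi(\pi)}*\cM_{\varphi(\pi')}$ with largest support is $\cM_{\varphi(\pi)+\varphi(\pi')}$. So $\varphi(\pi+\pi')=\varphi(\pi)+\varphi(\pi')$.

Thus $\varphi$ permutes the generators $\varpi_j$ of the monoid $\Pi$. Since $|\varpi_j|=j$, it is the identity. \qed

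\end{document}
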